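# Constant-Factor Approximations for Minimum Norm Network Design

Claude

*Autonomous unpublished manuscript*

## Abstract

We study network design problems whose objective is an arbitrary monotone symmetric norm of the values of the chosen edges. Chen, Li, Rabani and Zhang (2025) introduced a general formulation of such problems and proposed Steiner trees and network design as an open direction. Their general reduction gives an $O(\log n)$-approximation.

We give deterministic polynomial-time constant-factor approximations. The factor is $5+\epsilon$ for Steiner tree, Steiner forest and every problem defined by a $0/1$ proper function. It is $(r+4)(1+\epsilon)$ for survivable network design with connectivity types at most $r$, and $3+\epsilon$ for arborescence. Constant factors follow for strongly connected spanning subgraph and metric perfect matching.

These results come from algorithms that meet $k$ budgets up to a constant factor in time $2^{O(k)}\mathrm{poly}(n)$. The natural linear program has integrality gap $\Omega(k)$, so iterative rounding must get stuck. We prove that the remaining connectivity deficiency is then only $O(k)$. We repair it using a general theorem that adds $k$ budgets to a dynamic program, with violation $1+\epsilon$ and overhead $(1/\epsilon)^{O(k)}$ up to polynomial factors.

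## 1 Introduction

In network design we select edges of a graph so as to meet given connectivity requirements. The classical objectives are the total value and the largest value of the selected edges. Monotone symmetric norms include both, as well as $\ell_p$ norms, top-$\ell$ norms and any maximum of scaled norms of these kinds. Chakrabarty and Swamy [5] showed that load balancing and clustering admit constant-factor approximations for all such norms. We ask whether this is also true of network design, in the formulation of Chen, Li, Rabani and Zhang [7].

**Definition 1.1 (MinNorm).** The input consists of a set $\mathcal U$ of $n$ elements with values $v_e\ge0$, a nonempty family $\mathcal F$ of feasible subsets, and a monotone symmetric norm $f$ given by a value oracle. Let $\boldsymbol v[S]$ be the vector of values with all entries outside $S$ set to zero. The goal is to minimize $f(\boldsymbol v[S])$ over $S\in\mathcal F$.

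For us $\mathcal U$ is the edge set $E$ of a graph $G=(V,E)$. Three facts from [7] describe the starting point.

1. (Spanning trees) A minimum spanning tree is optimal for every such norm.
2. (General problems) An $\alpha$-approximation for the sum objective gives an $O(\alpha\log n)$-approximation for MinNorm. For Steiner tree and Steiner forest this is $O(\log n)$.
3. (Paths) Already for two terminals, the natural LP has integrality gap $\Omega(\log n)$. Dynamic programming gives an $O(\log\log n)$-approximation in that case.

The first open direction listed in [7] is to treat Steiner trees and other network design problems. Neither standard tool suffices. LP rounding is limited by the integrality gap, and dynamic programming takes time exponential in the number of terminals.

### Our Contributions

All algorithms below are deterministic and run in polynomial time for every fixed $\epsilon>0$.

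1. (Theorem 7.1) We give a $(5+\epsilon)$-approximation for min-norm **Steiner tree and Steiner forest**, and more generally for every $0/1$ proper function. This implies a $(10+\epsilon)$-approximation for min-norm perfect matching in a metric (Corollary 7.2).
2. (Theorem 8.1) We give an $(r+4)(1+\epsilon)$-approximation for min-norm **survivable network design** with connectivity types at most $r$. This includes the $r$-edge-connected spanning subgraph problem and its Steiner version.
3. (Theorem 9.1) In directed graphs, we give a $(3+\epsilon)$-approximation for min-norm **arborescence** and a $(6+\epsilon)$-approximation for strongly connected spanning subgraph.
4. (Theorem 5.1) As a tool, we show how to handle $k$ budgets in a general dynamic program with a single-exponential dependence on $k$. As a by-product, MinNorm has a PTAS whenever the feasible sets are generated by a dynamic program of polynomial size.

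To our knowledge, items 1–3 are the first constant-factor approximations for these problems. Steiner tree is APX-hard for the $\ell_1$ norm [2], so the guarantee for Steiner tree and forest is optimal up to the value of the constant unless $\mathrm{P}=\mathrm{NP}$.

The algorithms share one plan. We replace the norm by $k=O(\log n)$ budgets (Section 4) and run iterative rounding until no edge has a large value. The support of the LP solution may still be large at that point. However, it can be shortened to $O(k)$ edges without losing feasibility, which bounds the unmet requirement by $O(k)$ (Section 6). A dynamic program with $2^{O(k)}\mathrm{poly}(n)$ states then describes how to finish the solution. Section 5 shows how to optimize over this program while respecting all budgets.

## 2 Related Work

**General Symmetric Norm Optimization:** Following [5], general norms have been studied for scheduling [8] and for packing problems [1]. The reduction to logarithmically many budgets is due to [5, 7]. Section 4 is a variant of it that loses only a factor $1+\epsilon$.

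**Multi-criteria Network Design:** For a constant number $k$ of cost functions, approximation schemes are known for paths and spanning trees [22, 12]. Their running times have $k$ in the exponent of $n$, so they are not polynomial for $k=\Theta(\log n)$. For unbounded $k$, the known factors include $O(\log k/\log\log k)$ for spanning trees [6] and $k$ for Steiner networks [16]. Polylogarithmic factors in quasi-polynomial time are known for paths and group Steiner trees [18, 20]. Constant factors are hard to achieve for unbounded $k$, even for paths [15]. Taziki and Vakilian [23] recently studied multi-criteria connectivity augmentation and edge-connected spanning subgraphs, where a logarithmic dependence on $k$ is also essentially unavoidable. We obtain factors independent of $k$ by spending $2^{O(k)}\mathrm{poly}(n)$ time.

**Origins of the Techniques:** Section 6 builds on Jain's iterative rounding [14]. Grandoni, Ravi, Singh and Zenklusen [12] used the fact that $k$ budgets create only $O(k)$ fractional variables for spanning trees and matroid bases. That fact fails for Steiner problems, and Theorem 6.1 is our substitute. The repair step uses the Dreyfus–Wagner recursion [9] and raises connectivity one unit at a time, as in [24].

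Section 5 splits trees as in Brent's depth reduction [4] and merges coordinates as in [7, 20]. It steers errors as in Blackwell's approachability theorem [3], and it freezes coordinates that approach their limit, as in discrepancy algorithms [19]. We combine these ideas into a recursion that halves the number of budgets.

## 3 Preliminaries

Throughout, $0<\epsilon\le1/2$, and $\mathrm{poly}(n)$ denotes a polynomial in the input length. We write $\mathrm{Top}_\ell(\boldsymbol a)$ for the sum of the $\ell$ largest entries of a vector $\boldsymbol a\ge0$.

**Lemma 3.1 ([13]).** Let $\boldsymbol a,\boldsymbol b\ge0$. If $\mathrm{Top}_\ell(\boldsymbol a)\le\alpha\,\mathrm{Top}_\ell(\boldsymbol b)$ for all $\ell$, then $f(\boldsymbol a)\le\alpha f(\boldsymbol b)$ for every monotone symmetric norm $f$.

An edge *crosses* $S\subseteq V$ if exactly one of its ends is in $S$. Let $\delta(S)$ be the set of these edges, and let $d_H(S)=|H\cap\delta(S)|$. In a directed graph, $\delta^+(S)$ is the set of arcs leaving $S$.

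A function $\varphi:2^V\to\mathbb Z_{\ge0}$ is *proper* if $\varphi(V)=0$, $\varphi(S)=\varphi(V\setminus S)$, and $\varphi(X\cup Y)\le\max\{\varphi(X),\varphi(Y)\}$ for disjoint $X,Y$. An edge set $H$ is *feasible for $\varphi$* if $d_H(S)\ge\varphi(S)$ for all $S$. Given an oracle for $\varphi$, the constraints $x(\delta(S))\ge\varphi(S)-d_H(S)$ can be separated in polynomial time [10].

A function $g$ is *skew-supermodular* if for all $X,Y$,
$$g(X)+g(Y)\le\max\{g(X\cap Y)+g(X\cup Y),\ g(X\setminus Y)+g(Y\setminus X)\}.$$
Proper functions are skew-supermodular. For a cut function $d$ with nonnegative edge weights, $d(X)+d(Y)$ is at least each of the two corresponding sums. Hence subtracting a cut function preserves skew-supermodularity [14].

We use the standard uncrossing lemma.

**Lemma 3.2 ([14, 21]; see also [17]).** Let $x$ be positive on all edges of a graph, and suppose that it satisfies one of the following systems.

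- (a) The graph is undirected, and $x(\delta(S))\ge g(S)$ for all $S$, where $g$ is skew-supermodular.
- (b) The graph is directed, and $x(\delta^+(S))\ge1$ for all $S\in\mathcal C$, where $\mathcal C$ contains the union and the intersection of any two intersecting members.

Then there is a laminar family of sets whose constraints hold with equality, and whose constraint vectors form a basis for the span of all constraint vectors that hold with equality.

We view a laminar family as a forest under inclusion. The *region* $R(S)$ of a member $S$ is $S$ minus its children. Regions are pairwise disjoint.

## 4 A Reduction to Multi-Budgeted Optimization

**Definition 4.1 (Budgeted problem).** We are given costs $c_1,\dots,c_k:\mathcal U\to\mathbb Q_{\ge0}$ and budgets $b_1,\dots,b_k>0$. An algorithm has *violation $\alpha$* if, whenever some $S^*\in\mathcal F$ satisfies $c_i(S^*)\le b_i$ for all $i$, it returns $S\in\mathcal F$ with $c_i(S)\le\alpha b_i$ for all $i$.

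**Theorem 4.1.** Suppose that the budgeted problem has an algorithm with violation $\alpha\ge1$ and running time $2^{O(k)}\mathrm{poly}(n)$. Then, for fixed $\epsilon$, MinNorm has a polynomial-time $(\alpha(1+\epsilon)^2+\epsilon)$-approximation.

*Proof.* Let $S^*$ be optimal, and guess its largest value $\mu$. Define $c_0(e)=\mathbf 1[v_e>\mu]$ and $b_0=1/(2\alpha)$. This budget forbids all values above $\mu$, which settles the case $\mu=0$.

Otherwise, let $\tau_j=\mu(1+\epsilon)^{-j}$, and let $J=O(\epsilon^{-1}\log(n/\epsilon))$ be the first index with $\tau_J\le\epsilon\mu/n$. For $1\le j\le J$, put $c_j(e)=\mathbf 1[v_e>\tau_j]$, and let $b_j$ be $c_j(S^*)$ rounded up to a power of $1+\epsilon$. The sequence $b_1,\dots,b_J$ is nondecreasing and its entries have $O(J)$ possible values. We try all $2^{O(J)}$ such sequences and return the feasible set of least norm that we find.

Let $S$ be the output for the correct guess, and let $N_S(\tau)=|\{e\in S:v_e>\tau\}|$. Then $N_S(\tau)=0$ for $\tau\ge\mu$. For $\tau_j\le\tau<\tau_{j-1}$,
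$$N_S(\tau)\le\alpha b_j\le\alpha(1+\epsilon)N_{S^*}\big(\tau/(1+\epsilon)\big).$$
Since $\mathrm{Top}_\ell(\boldsymbol v[S])=\int_0^\infty\min\{\ell,N_S(\tau)\}\,d\tau$, we obtain
$$\mathrm{Top}_\ell(\boldsymbol v[S])\le n\tau_J+\alpha(1+\epsilon)^2\,\mathrm{Top}_\ell(\boldsymbol v[S^*]).$$
Finally, $n\tau_J\le\epsilon\mu\le\epsilon\,\mathrm{Top}_\ell(\boldsymbol v[S^*])$, and Lemma 3.1 applies. ∎

The norm is used only in the final selection. Thus a single list of polynomial size contains an approximate solution for every monotone symmetric norm.

## 5 Multi-Budgeted Dynamic Programming

**Definition 5.1 (Programs and pieces).** A *program* $\Gamma$ consists of finitely many states and rules. A rule has the form $X\to YZ$ for states $X,Y,Z$, or the form $X\to z$, where $z\in\mathbb Z^{\mathcal U}$ is zero or a unit vector. The size $|\Gamma|$ is the total number of states and rules.

A *piece* is a finite binary tree labeled by states. Each inner node and its two children follow a rule $X\to YZ$. Each leaf carries a rule $X\to z$, except for at most one leaf, called the *hole*. The *type* of a piece is the pair of labels of its root and its hole, with $\bot$ for a missing hole. Its *yield* is the sum of the vectors at its leaves. A piece of type $(X,\bot)$ is a *derivation* of $X$.

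We also use rules $X\to Y$ and $X\to Y+e$, where $e\in\mathcal U$. Each can be simulated with one auxiliary state. Given vector costs $c:\mathcal U\to\mathbb Q^d_{\ge0}$, we write $c(P)$ for the cost of the yield of $P$, counting multiplicities.

**Theorem 5.1.** Given $\Gamma$, costs $c:\mathcal U\to\mathbb Q_{\ge0}^d$, and integers $K\ge2$ and $N$, we can compute in time $K^{O(d)}\mathrm{poly}(|\Gamma|,N,n)$ a list of pieces with the following property. For every piece $P$ with at most $N$ nodes and $\|c(P)\|_1\le Kd$, the list contains a piece $Q$ of the same type with $\|c(Q)-c(P)\|_\infty\le1$.

Pieces in the list are represented by their types and yields. We use the theorem in the following form.

**Corollary 5.2.** Suppose that a state $X$ has a derivation with at most $N$ nodes that meets $k$ given budgets. In time $(1/\epsilon)^{O(k)}\mathrm{poly}(|\Gamma|,N,n)$, we can find the yield of a derivation of $X$ that meets them up to a factor $1+\epsilon$.

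*Proof.* Take $d=k$ and $K=\lceil1/\epsilon\rceil$, multiply $c_i$ by $K/b_i$, and search the list of Theorem 5.1. ∎

For example, $s$-$t$ walks and interval covers are generated by programs of polynomial size, whose state is the vertex or point reached so far. Theorem 4.1 then gives a PTAS for both problems.

We now outline the proof of Theorem 5.1. Rounding costs at every level of a dynamic program needs a precision that grows with the depth. This is the source of the $n^{O(\log\log n)}$ running time in [7]. We instead cut $P$ into $O(K^2)$ light parts and replace them one at a time. Each replacement is accurate on the few coordinates that have accumulated a large error, and only roughly accurate elsewhere. Its error is also nearly orthogonal to the error accumulated so far, so that few coordinates ever need high accuracy. These conditions can be expressed with $d/2$ costs, which lets us recurse.

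### 5.1 Splitting and Assembling Pieces

There are two ways to combine pieces. A *join* places two pieces with roots $Y$ and $Z$, at most one of which has a hole, below a new root using a rule $X\to YZ$. A *plug* replaces a hole labeled $Y$ by a piece with root $Y$. In both cases yields add. Whether the operation is allowed, and the type of its result, depend only on the types of the operands and the rule used.

**Lemma 5.3.** Let $\|c(P)\|_1\le W$, where $W>0$, and let $m\ge1$ be an integer. Then $P$ can be assembled by joins and plugs from at most $2m$ one-node pieces and at most $4m$ subpieces $P_j$ with $\|c(P_j)\|_1\le W/m$.

*Proof.* The weight of a leaf is the $\ell_1$ norm of its cost. Process the tree bottom-up. Mark a node if the leaves in its subtree, excluding those in subtrees of previously marked nodes, weigh more than $W/m$. This marks fewer than $m$ nodes. Also mark the hole, and then all lowest common ancestors of pairs of marked nodes. At most $2m-1$ nodes are now marked.

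Deleting the marked nodes leaves at most $4m$ components, each of weight at most $W/m$. At most one marked node hangs directly below a component, since otherwise the component would contain a marked lowest common ancestor. Treating that node as a hole makes the component a piece.

We rebuild $P$ bottom-up from these pieces and the marked leaves. We use a join at each marked inner node and a plug at each component with a hole. ∎

Given a collection $\mathcal A$ of pieces and $\rho>0$, the procedure $\mathsf{Close}(\mathcal A,\rho)$ works as follows. Partition $\mathbb R^d_{\ge0}$ into grid cubes of side $\rho$, and keep a table with one slot for each pair of a type and a cube. An offered piece $Q$ is stored if $\|c(Q)\|_1\le(K+1)d$ and its slot is empty. First offer all members of $\mathcal A$. Then offer all joins and plugs of stored pieces until the table stops changing.

For each type, the number of usable cubes is at most
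$$\binom{\lfloor(K+1)d/\rho\rfloor+d}{d}\le\Big(3\big(1+(K+1)/\rho\big)\Big)^d.\tag{1}$$

**Lemma 5.4.** Suppose that $P$ is assembled from $s$ members of $\mathcal A$, counted with repetition, and that $\|c(P)\|_1+2s\rho d\le(K+1)d$. Then the table contains a piece $Q$ of the same type with $\|c(Q)-c(P)\|_\infty\le(2s-1)\rho$.

*Proof.* We use induction on $s$. If $s=1$, then $P$ is offered, so its slot ends up occupied.

Otherwise, both operands of the last operation satisfy the hypothesis, because costs are nonnegative. Combine their stored representatives. The result is within $(2s-2)\rho$ of $c(P)$ in every coordinate, so its cost has $\ell_1$ norm at most $(K+1)d$. Its slot is therefore occupied, by a piece at a further distance of at most $\rho$. ∎

### 5.2 Halving the Number of Costs

By adding zero coordinates, assume that $d$ is a power of two. Set
$$m=2^{21}K^2,\qquad \beta=\frac{16K}{m},\qquad \eta=\frac1{16m},\qquad \gamma=d\beta^2 .$$
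A *view* is a triple $(\mathcal I,F,\lambda)$, where

- $\mathcal I$ is a partition of $[d]$ into at most $d/8+1$ intervals;
- $F\subseteq[d]$ has at most $d/8$ elements;
- $\lambda\in[-1/4,1/4]^d$ has entries that are integer multiples of $\beta$.

Let $\lambda^+$ and $\lambda^-$ be the positive and negative parts of $\lambda$. A view defines the nonnegative costs
$$\frac1\beta\sum_{i\in I}c_i\ \ (I\in\mathcal I),\qquad \frac{c_i}{\eta}\ \ (i\in F),\qquad \frac{\langle\lambda^+,c\rangle}{\gamma},\qquad\frac{\langle\lambda^-,c\rangle}{\gamma}.\tag{2}$$
For $d\ge16$ there are at most $d/4+3\le d/2$ of them. We pad them with zeros to exactly $d/2$.

**Algorithm $\mathsf{List}(c,d,K)$.**

1. Let $\mathcal A$ consist of all one-node pieces.
2. If $d\le8$, return $\mathsf{Close}(\mathcal A,1/(2N))$.
3. For every view, with costs $c'$ given by (2), add the output of $\mathsf{List}(c',d/2,2^9K)$ to $\mathcal A$.
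4. Return $\mathsf{Close}(\mathcal A,1/(48m))$.

*Proof of Theorem 5.1.* We use induction on $d$. The piece $P$ is assembled from at most $N$ one-node pieces, so Lemma 5.4 settles the case $d\le8$.

Let $d\ge16$. Lemma 5.3 gives parts $P_1,\dots,P_q$ with $q\le4m$ and $\|c(P_j)\|_1\le Kd/m$. For any view,
$$\|c'(P_j)\|_1\le\frac{Kd}{m}\Big(\frac1\beta+\frac1\eta+\frac1{4\gamma}\Big)=\frac d{16}+16Kd+2^{11}K\le2^9K\cdot\frac d2 .$$
By induction, for each part $P_j$ and each view, $\mathcal A$ contains a piece $Q_j$ of the same type with $\|c'(Q_j)-c'(P_j)\|_\infty\le1$.

*Choosing the views.* We choose $Q_1,\dots,Q_q$ in order, maintaining a vector $y\in\mathbb R^d$ that is initially zero. Call coordinate $i$ *frozen* if $|y_i|\ge1/4$. At step $j$ we use the following view.

- Form $\mathcal I$ by scanning $[d]$ and extending the current interval as long as its total cost on $P_j$ stays at most $\beta$. Each interval is a singleton or has cost at most $\beta$. Two consecutive intervals together cost more than $\beta$, so $|\mathcal I|\le 2Kd/(m\beta)+1=d/8+1$.
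- Let $F$ be the set of frozen coordinates. We verify $|F|\le d/8$ below.
- For $i\notin F$, let $\lambda_i$ be $y_i$ rounded toward zero to a multiple of $\beta$. For $i\in F$, let $\lambda_i=0$.

Take the corresponding $Q_j$ and put $\xi=c(Q_j)-c(P_j)$. Then
$$|\xi_i|\le2\beta\ \ (i\in[d]),\qquad|\xi_i|\le\eta\ \ (i\in F),\qquad|\langle\lambda,\xi\rangle|\le2\gamma.\tag{3}$$
The first bound is immediate for a singleton interval. In a longer interval, both $c_i(P_j)$ and $c_i(Q_j)$ lie in $[0,2\beta]$. The other two bounds follow directly from (2).

Add $\xi_i$ to $y_i$ for each $i\notin F$. Frozen coordinates are not updated, so they stay frozen. By (3), $\|y\|_2^2$ increases by
$$\sum_{i\notin F}(2y_i\xi_i+\xi_i^2)\le2\langle\lambda,\xi\rangle+2d\cdot\beta\cdot2\beta+4d\beta^2\le12d\beta^2 .$$
Thus $\|y\|_2^2\le48md\beta^2\le d/128$ after every step. Each frozen coordinate contributes at least $1/16$ to $\|y\|_2^2$. So at most $d/8$ coordinates are frozen, and the next view is valid.

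*The total error.* Replace each $P_j$ by $Q_j$ to obtain a piece $P'$ of the same type as $P$. Until it freezes, a coordinate accumulates an error of absolute value at most $1/4+2\beta$. Afterwards it accumulates at most $4m\eta=1/4$ more. Hence $\|c(P')-c(P)\|_\infty\le3/4$.

The piece $P'$ is assembled from $s\le6m$ members of $\mathcal A$. With $\rho=1/(48m)$ we have $2s\rho\le1/4$, and also $\|c(P')\|_1\le(K+3/4)d$. Lemma 5.4 gives a stored piece within $1/4$ of $c(P')$, and hence within $1$ of $c(P)$.

*Running time.* There are at most $4^d(1+1/(2\beta))^d=K^{O(d)}$ views. By (1), the table has $K^{O(d)}\mathrm{poly}(|\Gamma|,N)$ usable slots. At depth $j$ of the recursion the parameters are $d/2^j$ and $2^{9j}K$, and
$$\prod_{j\ge0}(2^{9j}K)^{O(d/2^j)}=K^{O(d)}.$$
Each recursive call handles all types at once, so the polynomial factor is paid only once. A join or plug at most doubles the largest entry of a yield. The bit length of a yield entry is therefore bounded by the total number of operations, and the claimed time bound follows. ∎

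## 6 Iterative Rounding up to a Small Deficiency

**Theorem 6.1.** Let $\varphi$ be a proper function, and suppose that some feasible edge set meets $k$ given budgets. In polynomial time we can find $H\subseteq E$ such that $c_i(H)\le4b_i$ for all $i$, and
$$\sum_j\big(\varphi(S_j)-d_H(S_j)\big)\le3k$$
for every family of pairwise disjoint sets $S_j\subseteq V$.

The algorithm maintains $H$, a set $E'$ of undecided edges, and a vector $x\in[0,1]^{E'}$ satisfying
$$x(\delta(S))\ge g(S):=\varphi(S)-d_H(S)\qquad\text{for all }S\subseteq V.\tag{4}$$
Initially $H=\emptyset$, $E'=E$, and $x$ is any solution with $\langle c_i,x\rangle\le b_i$ for all $i$. We repeat the following steps.

1. Replace $x$ by an extreme point of the polytope of all $x'\in[0,1]^{E'}$ that satisfy (4) and $\langle c_i,x'\rangle\le\langle c_i,x\rangle$ for all $i$.
2. If $0<x_e<1/4$ for all $e\in E'$, stop.
3. Delete the edges with $x_e=0$ from $E'$, and move the edges with $x_e\ge1/4$ from $E'$ to $H$.

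The quantity $c_i(H)+4\langle c_i,x\rangle$ never increases, which proves the cost bound. It remains to study the final $x$.

By Lemma 3.2(a), there is a laminar family $\mathcal L$ whose cuts in $E'$ are linearly independent, such that $x(\delta(S))=g(S)\ge1$ for all $S\in\mathcal L$. Since $x$ is an extreme point and there are $k$ additional constraints,
$$|E'|\le|\mathcal L|+k.\tag{5}$$

Let $\deg(S)$ be the number of ends of edges of $E'$ in the region $R(S)$. If $S$ has no children, then $\deg(S)\ge5$, because every $x_e<1/4$.

Suppose that $S$ has exactly one child $C$. By independence, $\delta(S)\triangle\delta(C)$ is nonempty. Each of its edges has exactly one end in $R(S)$. Moreover, $x(\delta(S))-x(\delta(C))$ is an integer. It follows that $\deg(S)\ge2$. If $\deg(S)=2$, we call $S$ *thin*. In that case the two edges touching $R(S)$ have the same value and have the form
$$aa',\ bb'\qquad\text{with}\qquad a\in C,\quad a',b'\in R(S),\quad b\notin S.\tag{6}$$

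**Lemma 6.2.** If $\theta$ is the number of thin sets, then $|E'|-\theta\le5k$.

*Proof.* Let $n_0$, $n_1$ and $n_2$ count the members that are not thin and have zero, one, and at least two children, respectively. Then $n_2\le n_0$. Counting edge ends and using (5),
$$5n_0+3n_1+2\theta\le2|E'|\le4n_0+2n_1+2\theta+2k.$$
So $n_0+n_1\le2k$, and (5) gives $|E'|-\theta\le2n_0+n_1+k\le5k$. ∎

To *shortcut* a thin set is to replace the two edges in (6) by a new edge $ab$ of the same value. This operation is used only in the analysis, and $ab$ need not be an edge of $G$. The vertices $a'$ and $b'$ may be different, so it is not obvious that feasibility is preserved.

**Lemma 6.3.** Shortcutting all thin sets, one after another, preserves (4).

*Proof.* Consider one shortcut at $S$, with child $C$, which turns $x$ into $x'$. Every member of $\mathcal L$ lies inside $C$, contains $S$, or is disjoint from $S$. For any set of one of these three kinds, the cut value does not change. So the constraints of $\mathcal L$ still hold with equality.

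Every other thin set $S'$ not yet shortcut keeps the form (6). Indeed, if $a\in R(S')$, then $a'$ and $b$ both lie outside $S'$. If $b\in R(S')$, then $S$ lies inside the child of $S'$ or outside $S'$, and $S$ contains both $a$ and $b'$. It therefore suffices to show that one shortcut preserves (4).

The function $h(X)=g(X)-x'(\delta(X))$ is symmetric and skew-supermodular, and $h(S)=h(C)=0$. Suppose that $h(X)>0$. Then $h$ is positive on one of $X\cap S$, $X\cup S$, $X\setminus S$ and $S\setminus X$. The cut values of $X\cup S$ and $X\setminus S$ did not change, so we may assume that $X\subseteq S$.

Next, $h$ is positive on one of $X\cap C$, $X\cup C$, $X\setminus C$ and $C\setminus X$. Cut values of subsets of $C$ did not change, so two cases remain.

- The set is $Y=X\setminus C\subseteq R(S)$. Then $g(Y)\le x(\delta(Y))<1/2$. Since $g$ is integral, $g(Y)\le0$, and so $h(Y)\le0$.
- The set is $Y=X\cup C$, so $C\subseteq Y\subseteq S$. Then $g(Y)\le x(\delta(Y))<g(C)+1/2$, and so $g(Y)\le g(C)$. No edge touches $R(S)$ after the shortcut, so $x'(\delta(Y))=x'(\delta(C))=g(C)$. Again $h(Y)\le0$.

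Both cases give a contradiction. ∎

*Proof of Theorem 6.1.* Each shortcut reduces the number of edges by one. By Lemmas 6.2 and 6.3, the system (4) is satisfied on a multigraph with at most $5k$ edges, each of value less than $1/4$. An edge crosses at most two of the disjoint sets $S_j$. Thus $\sum_jg(S_j)\le2\cdot5k/4\le3k$. ∎

## 7 Steiner Tree and Steiner Forest Problems

In this section $\varphi$ is a proper function with values in $\{0,1\}$. These functions define the constrained forest problems of Goemans and Williamson [11], which include Steiner tree, Steiner forest, $T$-join and point-to-point connection. For Steiner forest, $\varphi(S)=1$ exactly when $S$ separates a demand pair.

**Theorem 7.1.** For every $0/1$ proper function, the budgeted problem can be solved with violation $5+\epsilon$ in time $(1/\epsilon)^{O(k)}\mathrm{poly}(n)$. Consequently, MinNorm has a polynomial-time $(5+\epsilon)$-approximation.

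For a set $Z$ of vertices, the *Dreyfus–Wagner program* [9] has states $[A,v]$ for $\emptyset\ne A\subseteq Z$ and $v\in V$. Its rules are
$$[\{t\},t]\to0,\qquad[A,v]\to[A,u]+uv,\qquad[A,v]\to[A',v]\,[A\setminus A',v],$$
for $t\in Z$, edges $uv$, and $\emptyset\ne A'\subsetneq A$. The yield of a derivation of $[A,v]$ contains a path from each vertex of $A$ to $v$. Conversely, any tree containing such paths gives a derivation with $O(|V|)$ nodes that uses each tree edge at most once and no other edge. Both statements also hold in directed graphs.

*Proof of Theorem 7.1.* We use two consequences of properness. First, an edge set is feasible if and only if $\varphi$ vanishes on each of its connected components. Second, if $\varphi(I)=0$ and $S\cap I=\emptyset$, then $\varphi(S\cup I)=\varphi(S)$. Here one inequality is part of the definition, and the other follows by taking complements.

Compute $H$ by Theorem 6.1. Let $Z$ be the set of components of $(V,H)$ on which $\varphi=1$. These are disjoint and have $d_H=0$, so $|Z|\le3k$. Call $A\subseteq Z$ *closed* if $\varphi$ vanishes on the union of its members.

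Contract all components of $(V,H)$, and form the Dreyfus–Wagner program for $Z$ in the contracted graph. Add states $\langle A\rangle$ for $A\subseteq Z$, with rules
$$\langle\emptyset\rangle\to0,\qquad\langle A\rangle\to[A',v]\,\langle A\setminus A'\rangle$$
for all nonempty closed $A'\subseteq A$ and all vertices $v$. The program has size $2^{O(k)}\mathrm{poly}(n)$.

Let $Q$ be the set of edges in any derivation of $\langle Z\rangle$. Each component of $H\cup Q$ is a disjoint union of closed groups and components of $H$ outside $Z$. So $\varphi$ vanishes on it, and $H\cup Q$ is feasible.

Now let $S^*$ be a feasible set that meets the budgets. The function $\varphi$ vanishes on each component of $H\cup S^*$. By the second consequence above, the members of $Z$ inside such a component form a closed set. Spanning trees of these components in the contracted graph give a derivation of $\langle Z\rangle$ of polynomial size. It uses only edges of $S^*$, each at most once.

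Corollary 5.2 therefore finds $Q$ with $c_i(Q)\le(1+\epsilon)b_i$ for all $i$, and we return $H\cup Q$. The statement about MinNorm follows from Theorem 4.1 after rescaling $\epsilon$. ∎

**Corollary 7.2.** Min-norm perfect matching has a polynomial-time $(10+\epsilon)$-approximation in complete graphs whose edge values satisfy the triangle inequality.

*Proof.* Every perfect matching is feasible for the proper function $\varphi(S)=|S|\bmod2$. Apply Theorem 7.1 and take a spanning forest $F$ of the result. Each tree of $F$ has an even number of vertices.

Root each tree and consider a deepest leaf. Pair it with a sibling if it has one, and with its parent otherwise. Delete both vertices and repeat. This pairs all vertices along edge-disjoint paths of $F$ with at most two edges each.

The value of a matching edge is at most the sum of the values on its path. Up to permutations, the value vector of the matching is thus dominated by a sum of two vectors, each dominated by $\boldsymbol v[F]$. Its norm is at most $2f(\boldsymbol v[F])$. ∎

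## 8 Survivable Network Design Problem

**Definition 8.1 (Connectivity types).** Each vertex $v$ has a type $r_v\in\{0,\dots,r\}$. An edge set is feasible if it contains $\min\{r_u,r_v\}$ edge-disjoint paths between every two vertices $u$ and $v$. Each edge may be selected at most once.

**Theorem 8.1.** The budgeted version of this problem can be solved with violation $4+r(1+\epsilon)$ in time $(1/\epsilon)^{O(k)}\mathrm{poly}(n)$. Consequently, MinNorm has a polynomial-time $(r+4)(1+\epsilon)$-approximation.

Fix a root $s$ of largest type. An edge set is feasible exactly when every $v\ne s$ has $r_v$ edge-disjoint paths to $s$. The requirement function $\varphi(S)=\max_{u\in S,v\notin S}\min\{r_u,r_v\}$ is proper, so we can start with the set $H$ of Theorem 6.1.

We then enlarge $H$ in rounds $p=1,\dots,r$. In round $p$, the *terminals* are the vertices $v\ne s$ with $r_v\ge p$. By induction, each has $p-1$ edge-disjoint paths to $s$ in $H$. Call $X\subseteq V\setminus\{s\}$ *tight* if it contains a terminal and $d_H(X)=p-1$. The task in this round is to add edges that cross every tight set.

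Let $X$ and $Y$ be tight. The cut inequalities of Section 3 show that $X\cap Y$ and $X\cup Y$ are tight if $X\cap Y$ contains a terminal, and that $X\setminus Y$ and $Y\setminus X$ are tight otherwise. In particular, the minimal tight sets are pairwise disjoint. By Theorem 6.1 there are at most $3k$ of them.

Let $Z$ contain one terminal from each minimal tight set. Every tight set meets $Z$. Therefore, for tight $X$ and $Y$:

- **(T1)** If $X\cap Y\cap Z\ne\emptyset$, then $X\cap Y$ and $X\cup Y$ are tight.
- **(T2)** If $X\cap Y\cap Z=\emptyset$, then $X\setminus Y$ and $Y\setminus X$ are tight.

### 8.1 A Program for One Round

The states are triples $(B,A,v)$ with $A,B\subseteq Z$ and $v\in V$. The rules are as follows.

1. $(\emptyset,Z,s)\to0$, and $(\{t\},\{t\},t)\to0$ for $t\in Z$.
2. $(B,A,v)\to(B,A,u)+uv$ for $uv\in E\setminus H$.
3. $(B\cup B',A,v)\to(B,A,v)\,(B',A',v)$.
4. $(B,A',u)\to(B,A,v)$, provided that $A\subseteq A'$ and every tight set $X$ satisfies both of the following:
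   - (i) if $v\in X$ and $X\cap A\ne\emptyset$, then $u\in X$;
   - (ii) if $u\in X$, then $v\in X$ or $X\cap A'\ne\emptyset$.

One minimum cut computation per terminal decides whether some tight set contains one given vertex set and avoids another. This lets us find $Z$ and test (i) and (ii). So the program can be built in time $2^{O(k)}\mathrm{poly}(n)$.

**Lemma 8.2.** The edges of any derivation of $(Z,Z,s)$ cross every tight set.

*Proof.* We claim that if no edge of a derivation of $(B,A,v)$ crosses the tight set $X$, then
$$X\cap B\ne\emptyset\ \Longrightarrow\ v\in X\qquad\text{and}\qquad v\in X\ \Longrightarrow\ X\cap A\ne\emptyset.$$
This holds for rule 1 and is clearly preserved by rules 2 and 3.

Consider rule 4. If $X$ meets $B$, then by induction it contains $v$ and meets $A$, so $u\in X$ by (i). If $u\in X$, then by (ii) either $X$ meets $A'$, or $v\in X$ and so $X$ meets $A\subseteq A'$. This proves the claim.

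Every tight set meets $Z$ and avoids $s$, so the lemma follows. ∎

**Lemma 8.3.** If $J\subseteq E\setminus H$ crosses every tight set, then $(Z,Z,s)$ has a derivation of polynomial size that uses only edges of $J$, each at most once.

*Proof.* We build a chain of states for each $t\in Z$ in turn. Let $D$ consist of $s$ and the vertices of all states in earlier chains.

Fix $t$. Let $M(v)$ be the smallest tight set containing $t$ and $v$, which is unique by (T1). If there is no such set, let $M(v)=V$. Consider sequences
$$t=v_0,\ u_1,v_1,\ \dots,\ u_h,v_h,\ u_{h+1}$$
with $u_{l+1}\in M(v_l)$ for $0\le l\le h$, with $u_lv_l\in J$ for $1\le l\le h$, and with $u_{h+1}\in D$.

Such a sequence exists. Otherwise, the sets $M(v)$ reachable in this way would all avoid $s$, and hence be tight. Their union would be tight by (T1), and no edge of $J$ would cross it.

Take a shortest sequence, and put $Y_l=M(v_0)\cup\dots\cup M(v_{l-1})$. Minimality gives, for $1\le l\le h$,
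$$u_{l+1}\notin Y_l\qquad\text{and}\qquad Y_l\cap D=\emptyset.\tag{7}$$
In particular, $Y_1,\dots,Y_h$ are tight.

The vertices $u_1,\dots,u_h$ are distinct and lie outside $D$. So no edge is repeated in the same direction, and none was used by an earlier chain. Nor is an edge repeated in the opposite direction. Indeed, $v_{l'}=u_l$ with $l<l'$ would give $u_{l'+1}\in M(u_l)\subseteq M(v_{l-1})$, contradicting (7).

Let $A_0=\{t\}$, and $A_l=Z\cap Y_l$ for $1\le l\le h+1$. We check that, for $0\le l\le h$, rule 4 derives $(B,A_{l+1},u_{l+1})$ from $(B,A_l,v_l)$. Let $X$ be tight.

- (i) Suppose that $v_l\in X$ and $X\cap A_l\ne\emptyset$. If $l=0$, then $u_1\in M(t)\subseteq X$. If $l\ge1$, then $X\cup Y_l$ is tight by (T1) and contains $t$ and $v_l$. So it contains $M(v_l)$, and (7) gives $u_{l+1}\in X$.
- (ii) Suppose that $u_{l+1}\in X$ and $X\cap A_{l+1}=\emptyset$. Then $A_{l+1}\ne Z$, so $M(v_l)$ is tight. By (T2), $M(v_l)\setminus X$ is tight. It contains $t$ and is a proper subset of $M(v_l)$, so it cannot contain $v_l$. Hence $v_l\in X$.

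Starting from $(\{t\},\{t\},t)$ and alternating rules 4 and 2, we obtain a chain that ends at the vertex $u_{h+1}\in D$. Use rule 3 to merge it into a state with the same vertex, either on an earlier chain or at $(\emptyset,Z,s)$. This enlarges only the first components of the subsequent states, and the conditions of the rules do not depend on those components. After all of $Z$ has been processed, the root state is $(Z,Z,s)$. ∎

### 8.2 Combining the Rounds

*Proof of Theorem 8.1.* Let $S^*$ be feasible and meet the budgets. In round $p$, every tight set is crossed by at least $p$ edges of $S^*$, and hence by an edge of $J=S^*\setminus H$.

By Lemma 8.3 and Corollary 5.2, we find a derivation of $(Z,Z,s)$ whose edges cost at most $(1+\epsilon)b_i$ for each $i$. Add these edges to $H$. By Lemma 8.2 and Menger's theorem, every terminal now has $p$ edge-disjoint paths to $s$.

After $r$ rounds, $H$ is feasible and $c_i(H)\le(4+r(1+\epsilon))b_i$ for all $i$. Theorem 4.1 gives the statement about MinNorm. ∎

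## 9 Arborescence Problem

We are given a directed graph with a root $s$. An arc set is feasible if it contains a path from every vertex to $s$. Every feasible set contains an in-arborescence, whose norm is no larger.

**Theorem 9.1.** The budgeted arborescence problem can be solved with violation $3+\epsilon$ in time $(1/\epsilon)^{O(k)}\mathrm{poly}(n)$. Consequently, in polynomial time we can approximate min-norm arborescence within $3+\epsilon$, and min-norm strongly connected spanning subgraph within $6+\epsilon$.

*Proof.* Let $\mathcal C$ be the family of nonempty subsets of $V\setminus\{s\}$ that no arc of the current set $H$ leaves. It contains the union and intersection of any two intersecting members. Run the procedure of Section 6 with the constraints $x(\delta^+(S))\ge1$ for $S\in\mathcal C$, and with threshold $1/2$ in place of $1/4$. These constraints can be separated by minimum cuts.

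At the end, $c_i(H)\le2b_i$ for all $i$, and $0<x_e<1/2$ on $E'$. Lemma 3.2(b) gives a laminar family $\mathcal L\subseteq\mathcal C$ with independent cuts of value $1$, such that $|E'|\le|\mathcal L|+k$.

Let $q$ be the number of minimal members of $\mathcal C$. They are pairwise disjoint, and at least three arcs of $E'$ leave each one. Each lies inside a single region or outside all members of $\mathcal L$. We count arcs by their tails. Suppose that the region of $S\in\mathcal L$ contains $a$ minimal members.

- If $S$ has no children, then $a\ge1$, and the region contains at least $3a\ge a+2$ tails.
- If $S$ has one child $C$, the region contains some tail. Otherwise $\delta^+(S)\subseteq\delta^+(C)$, and these cuts would be equal because both have value $1$. So the region contains at least $\max\{1,3a\}\ge a+1$ tails.
- Any other region contains at least $a$ tails. The same bound holds for the vertices outside all members of $\mathcal L$.

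The forest $\mathcal L$ has no more branching nodes than leaves. Summing gives $|E'|\ge q+|\mathcal L|$, so $q\le k$.

Let $Z$ contain one vertex from each minimal member. If $Z$ is empty, then $H$ is feasible. Otherwise, an arborescence meeting the budgets gives a derivation of $[Z,s]$ in the Dreyfus–Wagner program. Corollary 5.2 finds an arc set $Q$ with $c_i(Q)\le(1+\epsilon)b_i$ that contains paths from all of $Z$ to $s$. Every member of $\mathcal C$ meets $Z$, so some arc of $Q$ leaves it. Hence $H\cup Q$ is feasible, and Theorem 4.1 applies.

Finally, a strongly connected spanning subgraph contains both an in-arborescence and an out-arborescence at $s$. We approximate each separately and return their union. Monotonicity and the triangle inequality give the factor $6+\epsilon$ after rescaling $\epsilon$. ∎

## 10 Concluding Remarks

We have shown that several basic network design problems keep their constant-factor approximability when the sum objective is replaced by any monotone symmetric norm. The method applies whenever rounding leaves $O(k)$ defects and a program of size $2^{O(k)}\mathrm{poly}(n)$ describes their repair.

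Several questions are not settled here. First, rounding and repair are each charged against the full budgets, so our constants exceed those known for the sum objective. It would be interesting to reach $2+\epsilon$ for Steiner forest. Second, Theorem 8.1 covers connectivity types but not arbitrary pairwise requirements, and its factor grows with $r$. Third, we do not obtain a constant factor for perfect matching without the triangle inequality. Repairing a matching needs vertex-disjoint augmenting paths, and we do not know a small program that enforces their disjointness.
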